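\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\title[Gorenstein Fano varieties with a divisor of Picard number one]
{Gorenstein Fano varieties with a divisor of Picard number one: the optimal bound and the extremal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $\QQ$-factorial Gorenstein canonical Fano variety of dimension at least three which contains a prime divisor of Picard number one has Picard number at most four. The bound is attained in every dimension, and we classify the varieties attaining it. We also classify those of Picard number three without small contractions, which include all those with finitely many non-terminal points.
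\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns complex Fano varieties $X$ of dimension $n\geq3$ containing a prime divisor $D$ of Picard number one. More generally, we only ask that the curves of $D$ span a line $\N_1(D,X)$ in $\N_1(X)$.

For smooth $X$, the case $D\cong\PP^{n-1}$ was studied by L.~Bonavero, F.~Campana and J.~A.~Wi\'sniewski \cite{Bo02,BCW02}. T.~Tsukioka \cite{Tsu06} then proved that $\rho_X\leq3$, and C.~Casagrande and S.~Druel \cite[Theorem 3.8]{CD15} showed that equality holds only for certain blow-ups of split $\PP^1$-bundles. G.~Della Noce \cite[Remark 5.5]{DN14} extended the bound to varieties such that
\begin{itemize}
\item[$(\dag)$] $X$ is $\QQ$-factorial, Gorenstein and canonical, and its non-terminal locus is finite.
\end{itemize}
In this class P.~Montero obtained the following description of the extremal case. He made it explicit for terminal threefolds and for toric varieties.

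\begin{theo}[\cite{Mon19}]\label{montero}
If $(\dag)$ holds and $\rho_X=3$, then $X$ has a contraction, finite on $D$, onto a $\QQ$-factorial log terminal Fano variety of dimension $n-1$. It factors in two ways as a divisorial contraction with centre of codimension two followed by an elementary contraction of fibre type.
\end{theo}

The finiteness in $(\dag)$ serves to exclude flips with one-dimensional fibres, which do occur in general \cite[Example 2.11]{DN14}. We remove it, and work under the condition
\begin{itemize}
\item[$(*)$] $X$ is a $\QQ$-factorial Gorenstein canonical Fano variety of dimension $n\geq3$, containing a prime divisor $D$ with $\dim\N_1(D,X)=1$.
\end{itemize}
The bound $\rho_X\leq3$ then fails. The correct bound is proved in \S\ref{s:bound}.

\begin{thmx}\label{A}
If $X$ satisfies $(*)$, then $\rho_X\leq4$. For every $n\geq3$, equality holds for a toric variety containing a divisor of Picard number one.
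\end{thmx}

The Gorenstein hypothesis is necessary, even for terminal threefolds (Example \ref{ex:seven}). To state the classification results, let $M$ be a $\QQ$-Cartier Weil divisor on a normal variety $Z$ and put
\[
\PP_Z(M)=\mathbf{Proj}_Z\bigoplus_{m\geq0}\ \bigoplus_{j=0}^m\OO_Z(jM).
\]
It has two disjoint sections $G_-$ and $G_+$, with normal classes $-M$ and $M$. If $M$ is Cartier, it is a $\PP^1$-bundle, and the complement of $G_-$ is the total space of $\OO_Z(M)$, with zero section $G_+$. In \S\ref{s:three} we turn Theorem \ref{montero} into a classification.

\begin{thmx}\label{B}
Let $X$ satisfy $(*)$, with $\rho_X\geq3$. Assume that no small extremal ray is positive on $D$, as is the case under $(\dag)$. Then $X$ is the blow-up of $\PP_Z(M)$ along the copy in $G_+$ of a divisor $A\subset Z$, where
\begin{enumerate}
\item $Z$ is a $\QQ$-factorial log terminal Fano variety of dimension $n-1$ with $\rho_Z=1$;
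\item $A\neq0$ is an effective Cartier divisor with irreducible support, contained in the Gorenstein locus of $Z$;
\item $-K_Z-M$ and $-K_Z+M-A$ are ample Cartier divisors.
\end{enumerate}
Conversely, every such blow-up satisfies $(*)$, has Picard number three and has no small extremal ray.
\end{thmx}

The base $Z$ need not be Gorenstein, even when $X$ is terminal and toric (Example \ref{ex:toric}).

In \S\ref{s:four} we classify the extremal case of Theorem \ref{A}. Let $V$ be a $\QQ$-factorial Gorenstein canonical Fano variety of dimension $n-2$, with a Cartier divisor $Q$ such that either
\begin{itemize}
\item[(i)] $\rho_V=1$ and $Q=-K_V$, or
\item[(ii)] $\rho_V=2$, and $-K_V+Q$ and $-K_V-Q$ are both nef and not big.
\end{itemize}
Let $Y=\PP_V(Q)$, and call $S_1,S_2$ its sections with normal classes $-Q,Q$. In case (i) we have $-K_Y\sim2S_2$. Consider the following varieties $\wt X$.
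\begin{itemize}
\item[(I)] If $-K_Y\sim2M$ with $M$ Cartier, the blow-up of $\PP_Y(M)$ along the copies of $S_1$ and $S_2$ in $G_+$.
\item[(II)] In case (ii), the blow-up of $Y\times\PP^1$ along $S_1\times\{0\}$ and $S_2\times\{\infty\}$.
\item[(III)] In case (i), with $M=S_2$, the blow-up of $\PP_Y(M)$ along the graph of a non-zero section of $\OO_{S_1}(M)\cong\OO_{S_1}$ and along the copy in $G_+$ of a divisor $A_2\in|2M|$ whose support is irreducible and disjoint from $S_1$.
\end{itemize}

\begin{thmx}\label{C}
A variety $X$ satisfies $(*)$ with $\rho_X=4$ if and only if it is the anticanonical model of a variety $\wt X$ of type {\rm(I)}, {\rm(II)} or {\rm(III)}. In that case $X$ has a contraction, finite on $D$, onto the anticanonical model of $Y$, which is $\QQ$-factorial of Picard number one.
\end{thmx}

For $n=3$ we have $Y=\mathbb F_2$, and we get one toric threefold and the family (III). The varieties $\wt X$ are weak Fano counterparts of the manifolds of Lefschetz defect three classified in \cite{CRS22}. We do not classify the intermediate case where $\rho_X=3$ and small rays occur.

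As in \cite{Cas12,DN14}, we run a Mori program for $-D$. The main point, proved in \S\ref{s:mmp}, is that each step has a numerical invariant, its colour, and that birational steps of different colours have disjoint loci. This replaces the exceptional divisors on which earlier arguments rely. The idea of a second Mori program on the base of a conic bundle also comes from \cite{Cas12}.

\section{Notation and preliminary results}

We follow \cite{KM98}, and use the negativity lemma \cite[Lemma 3.39]{KM98} freely. A normal projective variety $P$ is of \emph{Fano type} if $-(K_P+\Delta)$ is ample for some klt pair $(P,\Delta)$. This property is preserved by contractions and flips \cite[Lemma 2.8]{PS09}. On such a variety, linear and numerical equivalence of Cartier divisors agree, and nef $\QQ$-Cartier Weil divisors are semiample and have no higher cohomology. The sheaf of a $\QQ$-Cartier Weil divisor is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. If $P$ is $\QQ$-factorial, Mori programs for any divisor exist and terminate \cite{BCHM10,HK00}.

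A \emph{$\PP^1$-bundle} is a smooth projective morphism with fibres $\PP^1$, and a \emph{ruled surface} is a $\PP^1$-bundle over a smooth curve. A ruled surface has at most one negative curve. This curve is a section, and a curve disjoint from it meets every other curve.

If $\dim\N_1(D,X)=1$, a prime divisor other than $D$ which meets $D$ is ample on $D$. Since $n\geq3$,
\begin{equation}\label{meet}
\text{any two prime divisors other than $D$ which meet $D$ meet each other.}
\end{equation}

The variety $\PP_Z(M)$ has canonical class $K_Z-G_--G_+$, where we omit the pull-back. It is locally the quotient of $Z'\times\PP^1$ by a cyclic group acting freely in codimension one, $Z'$ being the index one cover of $M$. So it is klt if $Z$ is. The canonical modules of its two charts are $\bigoplus_{j\geq1}\OO_Z(K_Z\pm jM)$. Hence its canonical class is Cartier if and only if $K_Z+M$ and $K_Z-M$ are Cartier.

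Suppose that $P\to Z$ is a $\PP^1$-bundle near an effective Cartier divisor $A=\{a=0\}$. A \emph{centre over $A$} is a closed subscheme of $P$ mapping isomorphically onto $A$. Its blow-up is smooth over $Z$ or given by $uv=a$, locally near the preimage of $A$. That preimage is the sum of two Cartier divisors, both $\PP^1$-bundles over $A$, and either can be contracted to a centre in a $\PP^1$-bundle. If $Z$ is Gorenstein and canonical, so is the blow-up: its base change to a log resolution of $(Z,A)$ has Gorenstein toric singularities and effective relative canonical divisor.

Part (1) of the next lemma is a form of Ishii's lemma \cite[Lemma 1.1]{Ish91}. For part (2), compare the study of two-dimensional fibres in \cite{AW98}.

\begin{lemm}\label{excess}
Let $X$ be a $\QQ$-factorial Gorenstein canonical Fano variety of dimension $n$. Let $X\dashrightarrow X'$ be a sequence of $K$-negative divisorial contractions and flips, and let $U$ be the open set on which all of them are isomorphisms. Let $T'$ be an irreducible component of a fibre of a contraction $h:X'\to V$. Assume that $T'$ meets $U$ and that $e:=\dim T'>n-\dim V$. Let $T\subset X$ be its strict transform.
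\begin{enumerate}
\item If $e=1$, then $T'\subset U$.
\item If $e=2$, the minimal resolution $S$ of the normalization of $T$ has $\rho_S\leq2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $H=-K_X$. Let $\wh X$ be the normalized closure of $U$ in the product of all the models. By the negativity lemma, the difference of the pull-backs of $K_X$ and $K_{X'}$ is effective with support $\wh X\setminus U$. So local sections of $\omega_{X'}$ pull back to sections of the line bundle $\OO(-H)$ vanishing on $\wh X\setminus U$. Let $\wh T$ be a resolution of the transform of $T$ in $\wh X$, and let $\Gamma\subset\wh T$ be the reduced divisorial part of the preimage of $\wh X\setminus U$. We claim that
\[
H^0(\wh T,K_{\wh T}+H+\Gamma)=0.
\]
Otherwise the trace map yields a homomorphism $\omega_{X'}\to\omega_{T'}$ which is non-zero at the generic point $\eta$ of $T'$. Since $X'$ is Cohen--Macaulay, duality identifies it with an element $s\in\operatorname{Ext}^{n-e}(\OO_{T'},\OO_{X'})$. The image of $s$ in $H^{n-e}_\eta(\OO_{X',\eta})$ is non-zero, because this local ring has depth $n-e$. As $T'$ is a component of a fibre $h^{-1}(v)$, this image factors through
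\[
H^{n-e}_{h^{-1}(v)}(X',\OO_{X'})=H^{n-e}_v(V,\OO_V)=0.
\]
Here we used that $Rh_*\OO_{X'}=\OO_V$, that $V$ is Cohen--Macaulay, and that $n-e<\dim V$. The claim follows.

If $e=1$, Riemann--Roch gives $\deg(H+\Gamma)\leq1$, so $\Gamma=0$. If $e=2$, then $H^0(S,K_S+H)=0$. On a smooth surface, a nef adjoint $K_S+H$ of a nef and big Cartier divisor has a section \cite[Theorem 3.1]{Kaw00}. Hence $K_S+H$ is negative on an extremal ray. By minimality $H$ has positive degree on every $(-1)$-curve, so $S$ is $\PP^2$ or a ruled surface.
\end{proof}

\begin{lemm}\label{blowup}
Let $P\to Y$ be a $\PP^1$-bundle and $\tau:\wt X\to P$ a projective birational morphism, all varieties being normal. Assume that $\pi:\wt X\to Y$ has one-dimensional fibres, and that each cycle-theoretic fibre is reduced with at most two components. Then $\tau$ is the blow-up of a centre.
\end{lemm}

\begin{proof}
We work analytically near a fibre $f+g$, with $f$ contracted by $\tau$. At a general point of $f$, choose a function $z$ restricting to a coordinate on $f$. Then $(\pi,z)$ is locally finite of degree one, hence a local isomorphism. So $\Omega=\{z=0\}$ is a Cartier divisor and a section of $\pi$. It is $\tau$-ample after shrinking $Y$.

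Choose a fibre coordinate $w$ with $\tau(\Omega)=\{w=0\}$. Write $\tau^*\{w=0\}=\Omega+E$ and $E|_\Omega=\{a=0\}$, with $a$ a function on $Y$. Every exceptional divisor meets $\Omega$, along which $\pi$ is smooth, so $\operatorname{div}(a)\geq E$. Thus $w$ and $a$ generate the $\tau$-ample sheaf $\OO(-E)$. The map from $\wt X$ to the blow-up of $(w,a)$, which is normal, is then finite and birational, hence an isomorphism. These descriptions glue, since $E$ is the only exceptional divisor of degree $-1$ on the contracted curves.
\end{proof}

\begin{lemm}\label{lefschetz}
Let $P$ be $\QQ$-factorial of Fano type, of dimension $n\geq3$. Let $D$ be a prime divisor with $D|_D$ ample. Every class $L$ with $L|_D\equiv0$ is a combination of prime divisors disjoint from $D$.
\end{lemm}

\begin{proof}
We argue as in \cite[\S5]{Mon19}, and may assume $L$ rational. The divisor $D$ is nef and big. Its contraction $P\to P_0$ is an isomorphism near $D$, hence outside a finite subset of $P_0$. Let $D'\in|mD|$ be general, with $m$ large and divisible. For $H$ ample we have $L\cdot D'\cdot H^{n-2}=L^2\cdot D'\cdot H^{n-3}=0$, so $L|_{D'}\equiv0$ by the Hodge index theorem. Kawamata--Viehweg vanishing gives $H^1(\OO_{D'})=0$, so $L|_{D'}\sim_\QQ0$. By \cite{RS06}, the restriction $\Cl(P_0)\to\Cl(D')$ to a general very ample divisor is injective in dimension at least three. Thus $L$ is a combination of exceptional divisors.
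\end{proof}

For smooth versions of the next lemma see \cite[\S3]{CD15} and \cite[\S2.2]{Cas26}.

\begin{lemm}\label{split}
Let $P$ be $\QQ$-factorial of Fano type, of dimension $n\geq3$. Let $\pi:P\to Z$ be an elementary contraction which is a $\PP^1$-bundle outside a subset of codimension two of $Z$. Let $D$ be a prime divisor, finite over $Z$, with $\dim\N_1(D,P)=1$.
\begin{enumerate}
\item If $D|_D\not\equiv0$, or if $D\to Z$ is birational, then $P\cong\PP_Z(M)$. If $D|_D\equiv0$, then $M\equiv0$ and $D=G_-$. Otherwise $M$ is ample, and $D$ is equal to or disjoint from $G_-$.
\item Suppose that $D$ contains the support of a centre $\Lambda$ over a divisor $A\neq0$. Then $P\cong\PP_Z(M)$ for some $M$, with $\Lambda\subset G_+$.
\end{enumerate}
\end{lemm}

\begin{proof}
All fibres are curves, and $Z$ is a $\QQ$-factorial klt Fano variety with $\rho_Z=1$. Let $S$ be the ruled surface over a general complete intersection curve $\Gamma\subset Z$.

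(1) If $D|_D$ is ample, Lemma \ref{lefschetz} gives a prime divisor $G$ disjoint from $D$. It is finite over $Z$, and it is contracted to a point by $|mD|$. Otherwise put $G=D$. If $G|_G\not\equiv0$, then $G\cap S$ is an integral negative curve, hence a section. So in all cases $G\cong Z$, with normal class $-M$ where $M$ is nef.

The sheaf $\OO_P(G+\pi^*M)/\OO_P(\pi^*M)$ is Cohen--Macaulay with support $G$, and is trivial outside codimension two in $G$. Its trivializing section therefore extends to $G$. It then lifts to $P$, since $H^1(P,\pi^*M)=0$. We get an effective divisor $G'\sim G+\pi^*M$ such that $G\cap G'$ has codimension at least three, and so is empty. Thus $P$ agrees with $\PP_Z(M)$ outside codimension two in $Z$. They agree everywhere, because $G'$ is $\pi$-ample and the sheaves $\pi_*\OO_P(mG')$ are reflexive.

(2) Suppose first that $D|_D\equiv0$. The set $D\cap\pi^{-1}(A)$ supports an ample divisor of $D$, so it is connected. If it were larger than $\Supp\Lambda$, it would contain a curve meeting $\Lambda$ and not lying in it. Base change to the normalization of this curve gives a ruled surface with two distinct $D$-trivial sections which meet. This is impossible: $D$ has square zero there, so both sections are proportional to $D$. Hence $D$ has a single point over each point of $A$.

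Let $d$ be the degree of $D\to Z$. On $S$ we have $K_{S/\Gamma}\equiv-\frac2dD$, so $D\cap S\to\Gamma$ is \'etale by adjunction and Hurwitz's formula. As $\Gamma$ meets $A$, we get $d=1$.

So (1) always applies. Replacing $M$ by $-M$ if needed, $\Lambda$ misses $G_-$, and is the graph of a section of $\OO_A(M)$. Now $H^1(Z,L)=0$ for every Weil divisor $L$, by Kawamata--Viehweg vanishing and duality, since $\rho_Z=1$ and $\dim Z\geq2$. So the section extends to $Z$, and a translation moves $\Lambda$ into $G_+$.
\end{proof}

\section{Study of the Mori program}\label{s:mmp}

From now on $X$ satisfies $(*)$ and $\rho_X\geq3$. Put $H=-K_X$, and let $\ell\in\N_1(D,X)$ be the class with $H\cdot\ell=1$. Put $c=D\cdot\ell$, so that $\Theta=D-cH$ lies in the hyperplane $\ell^\perp\subset\N^1(X)$.

Run a Mori program for $-D$ with scaling of $H$:
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k\overset{\varphi}{\longrightarrow}Y .
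\]
We write $L_i$ for the transform on $X_i$ of a divisor $L$. The ray $R_i$ of $X_i$ satisfies $D_i\cdot R_i>0$. There are numbers $0<t_0\leq\dots\leq t_k$ such that $H_i-t_iD_i$ is nef and trivial on $R_i$, so every $R_i$ is $K$-negative. The contraction $\varphi$ of $R_k$ is of fibre type. Let $U_i$ be the open set on which the first $i$ steps are isomorphisms, and put $\Sigma_i=X_i\setminus U_i$. This set has codimension at least two and lies in $D_i$.

Let $\wh X$ be the normalized closure of $U_k$ in $\prod X_i$, with projections $q_i$, and let $\wh D$ be the strict transform of $D$. For $j<k$, the divisor $\Xi_j=q_{j+1}^*D_{j+1}-q_j^*D_j$ is effective. Its support is the whole preimage of the locus of $R_j$. It meets $\wh D$ and does not contain it.

Define $r_j\in\N_1(X)$ by $L\cdot r_j=(L_j\cdot R_j)/(D_j\cdot R_j)$. The class $L_j-(L\cdot r_j)D_j$ descends under the contraction of $R_j$, so
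\begin{equation}\label{pull}
q_i^*L_i\equiv q_0^*L+\sum_{j<i}(L\cdot r_j)\,\Xi_j .
\end{equation}

\begin{lemm}
For all $j\leq k$ we have $\Theta\cdot r_j=1-ct_j>0$.
\end{lemm}

\begin{proof}
Otherwise $ct_k\geq1$. Put $L=H-t_kD$. On $\wh D$, formula \eqref{pull} reads
\[
(1-ct_k)\,q_0^*H\equiv q_k^*L_k+\sum_{j<k}(t_k-t_j)\,\Xi_j .
\]
This forces $ct_k=1$ and $t_0=t_k$. So $L$ is nef, not big, and trivial on $D$. Then $L\cdot H^{n-1}=L^n=0$, so $L\equiv0$ and $D$ is ample. Lemma \ref{lefschetz} gives $\ell^\perp=0$, a contradiction.
\end{proof}

The \emph{colour} of $R_j$ is the linear form $\chi_j=r_j/(1-ct_j)$ on $\ell^\perp$. It takes the value $1$ on $\Theta$. For a colour $\chi$ put
\[
\Phi_i^\chi=\sum_{j<i,\ \chi_j=\chi}(1-ct_j)\,\Xi_j .
\]
By \eqref{pull}, for every curve $\gamma\subset\wh D$ and every $L\in\ell^\perp$,
\begin{equation}\label{onD}
L_i\cdot q_{i*}\gamma=\sum_\chi(\Phi_i^\chi\cdot\gamma)\,\chi(L).
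\end{equation}

\begin{lemm}\label{span}
The colours $\chi_0,\dots,\chi_k$ span the dual of $\ell^\perp$, which has dimension $\rho_X-1$.
\end{lemm}

\begin{proof}
If they all vanish on $L\in\ell^\perp$, then $q_0^*L\equiv q_k^*\varphi^*N$ for a class $N$ on $Y$. This is trivial on $\wh D$, which dominates $Y$. So $N\equiv0$ and $L\equiv0$.
\end{proof}

\begin{prop}\label{colours}
Let $0\leq i\leq k$.
\begin{enumerate}
\item The divisors $\Phi_i^\chi$ have pairwise disjoint supports. These supports are the preimages of disjoint closed sets $\Sigma_i^\chi\subset X_i$, with union $\Sigma_i$, and of disjoint closed sets $B_i^\chi\subset X$.
\item Let $\chi\neq\chi_i$, and let $h:X_i\to V$ be the contraction of $R_i$. Then $h$ is finite on $\Sigma_i^\chi$. Every positive-dimensional component $T'$ of a fibre which meets $\Sigma_i^\chi$ satisfies $\dim T'=n-\dim V\leq2$.
\end{enumerate}
\end{prop}

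\begin{proof}
The second sentence of (1) follows from the first, as $q_0$ and $q_i$ have connected fibres. For $i<k$, statement (2) says that the locus of $R_i$ misses every $\Sigma_i^\chi$ with $\chi\neq\chi_i$, which gives (1) for $i+1$. So it suffices to deduce (2) from (1).

Call a colour \emph{foreign} if it differs from $\chi_i$. Let $C\subset D_i$ be a curve in $R_i$, and let $\gamma\subset\wh D$ be a curve mapping onto it. The left side of \eqref{onD} is $\lambda\chi_i(L)$ with $\lambda>0$. Evaluating at $\Theta$ gives $\lambda=\sum\Phi_i^\chi\cdot\gamma$, and therefore
\[
\sum_{\chi\text{ foreign}}(\Phi_i^\chi\cdot\gamma)\,(\chi-\chi_i)=0 .
\]
This sum cannot have exactly one non-zero term. Hence $C$ is not contained in a foreign $\Sigma_i^\chi$, which proves the finiteness. Moreover, if $C$ meets one foreign $\Sigma_i^\chi$, it meets a second one.

Now let $x\in T'\cap\Sigma_i^\chi$. The variety $T'$ meets the foreign sets in finitely many points, and it meets $U_i$. If $\dim T'\geq3$, there is a curve in $T'\cap D_i$ through $x$ which avoids the other such points. We have just excluded this. If $\dim T'=1$, Lemma \ref{excess}(1) gives $\dim V=n-1$.

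If $\dim T'=2$, there is a curve in $T'\cap D_i$ through $x$, so $T'$ meets two foreign sets. Let $\wh T$ be a resolution of the transform of $T'$ in $\wh X$. For either of the two colours $\chi$, let $\Gamma_\chi$ be the pull-back to $\wh T$ of $\sum_{j<i,\,\chi_j=\chi}t_j\Xi_j$. It is non-zero and exceptional over $T'$, so its support is negative definite. By \eqref{pull}, $q_0^*H\cdot\Gamma_\chi=-\Gamma_\chi^2>0$, so it is not contracted in $X$. Its support is the whole preimage of $B_i^\chi$. Thus the surface $S$ of Lemma \ref{excess}(2) contains two disjoint negative curves, and $\rho_S\geq3$. That lemma gives $\dim V=n-2$.
\end{proof}

From now on we omit the index $k$ from $U,\Sigma,\Phi,B$, and \emph{foreign} means different from $\chi_k$. By Lemma \ref{span} a foreign colour exists, so $\dim Y$ is $n-1$ or $n-2$.

For a curve $\gamma\subset\wh D\cap\Supp\Phi^\chi$ we have $\Phi^\chi\cdot\gamma=\Theta_k\cdot q_{k*}\gamma$. So the effective divisor $\Phi^\chi|_{\wh D}$ is nef over $Y$. By the negativity lemma, an effective divisor which is nef relative to a proper generically finite surjection has image of pure codimension one. Therefore, for every colour $\chi$,
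\begin{equation}\label{pure}
\Sigma^\chi\text{ has pure dimension }n-2,\text{ and so does }\varphi(\Sigma^\chi)\text{ if }\dim Y=n-1.
\end{equation}

Let $\wt X$ be the normalized graph of $X\dashrightarrow X_k$, with maps $p:\wt X\to X$, $\tau:\wt X\to X_k$ and $\pi=\varphi\circ\tau$.

\begin{prop}\label{conic}
Assume that $\dim Y=n-1$. Let $\chi$ be foreign and let $y\in\varphi(\Sigma^\chi)$.
\begin{enumerate}
\item The fibre $\varphi^{-1}(y)$ meets no other $\Sigma^{\chi'}$. Near $y$, the map $\varphi$ is a $\PP^1$-bundle and $Y$ is Gorenstein.
\item The fibre of $\pi$ over $y$ is $f+g$, where $f$ and $g$ have $H$-degree one and $\tau$ contracts $f$. We have $D\cdot p_*f>0$, and $p_*f$ restricts on $\ell^\perp$ to a positive multiple of $\chi$.
\item Over a neighbourhood of $y$, the map $\tau$ is the blow-up of a centre and $p$ is crepant.
\end{enumerate}
\end{prop}

\begin{proof}
The general fibre of $\varphi$ is a rational curve in $U$ of $H$-degree two. Its limits in $\wh X$ over $y$ are connected cycles which cover the fibre over $y$. They form a connected family, because $Y$ is normal. By Proposition \ref{colours}, a component of $\varphi^{-1}(y)$ meeting $\Sigma^\chi$ is a curve meeting $U$. Its transform $\wh g$ is a component of the fibre of $\wh X\to Y$. So it has the same positive multiplicity in every limit cycle $\Gamma$.

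Suppose that $\Gamma$ meets $\Psi=\sum_{j<k,\,\chi_j=\chi'}t_j\Xi_j$, and let $\Gamma'$ be its part lying in $\Supp\Psi$. By connectedness $\Psi\cdot(\Gamma-\Gamma')>0$, while $\Psi\cdot\Gamma=0$. Hence
\[
H\cdot q_{0*}\Gamma'=H_k\cdot q_{k*}\Gamma'-\Psi\cdot\Gamma'>0 .
\]
So each colour met by $\Gamma$ contributes at least one to its degree. So does each component meeting $U$. Therefore only the colour $\chi$ is met, and $\Gamma=\wh g+\Gamma'$, with both terms of degree one. Moreover $q_{k*}\Gamma'=0$, since $\Sigma^\chi$ is finite over $Y$.

Thus the cycle-theoretic fibres of $\varphi$ at $y$, and hence near $y$, are integral rational curves. By \cite[II.2.8]{Kol96}, $\varphi$ is a $\PP^1$-bundle there. As the fibre meets $U$, the point $y$ is Gorenstein. This proves (1).

The map $p$ is finite on $\pi^{-1}(y)$, because $\Sigma\cap\varphi^{-1}(y)$ is finite. So each limit cycle in $\wt X$ is $f+g$, with $g$ fixed. Intersecting \eqref{pull} with $\Gamma'$ gives
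\[
L\cdot p_*f=\sum_{j<k}(L\cdot r_j)\,\Xi_j\cdot\wh g,
\]
which proves the assertions on the class of $p_*f$. Suppose that $f$ varied with the limit cycle. Then infinitely many of the degree one rational curves $p(f)$ would pass through one point of the finite set $p(g)\cap B^\chi$. They would sweep out a surface whose curves are all numerically proportional \cite[II.4.21]{Kol96}. This surface meets $D$ in a curve, so $p_*f\in\mathbb R\ell$, contradicting $\Theta\cdot p_*f>0$. This proves (2).

Lemma \ref{blowup} now shows that $\tau$ is the blow-up of a centre. The divisor $K_{\wt X}-p^*K_X$ is $\tau$-exceptional and has degree zero on the curves $f$, so it vanishes.
\end{proof}

\section{The bound on the Picard number}\label{s:bound}

\begin{lemm}\label{reldim2}
If $\dim Y=n-2$, then $\rho_X=3$.
\end{lemm}

\begin{proof}
Fix a foreign colour $\chi$. By Proposition \ref{colours} and \eqref{pure}, $\Sigma^\chi$ dominates $Y$. It suffices to show that a class $L\in\ell^\perp$ with $\chi(L)=\chi_k(L)=0$ is zero.

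The class $L_k$ comes from $Y$, and it is trivial on $\Sigma^\chi$ by \eqref{onD}. So $L_k\equiv0$. Hence $L\equiv\sum L^{\chi'}$, where $L^{\chi'}$ is a combination of the contracted divisors lying in $B^{\chi'}$. By \eqref{meet}, at most one $L^{\chi'}$ has support meeting $D$. So all of them lie in $\ell^\perp$. Steps of other colours do not affect $L^{\chi'}$, and \eqref{pull} becomes $q_0^*L^{\chi'}\equiv-\chi'(L^{\chi'})\,\Phi^{\chi'}$. Restriction to $\wh D$ shows that the coefficient vanishes. Thus $L\equiv0$.
\end{proof}

Assume now that $\dim Y=n-1$. Let $A_1,\dots,A_m$ be the connected components of the union of the $\varphi(\Sigma^\chi)$ with $\chi$ foreign. Let $A_0$ be the union of $\varphi(\Sigma^{\chi_k})$ and of the divisorial part of the locus over which $\varphi$ is not a $\PP^1$-bundle. By \eqref{pure} and Proposition \ref{conic}, $A_0,\dots,A_m$ are pairwise disjoint divisors, with $A_0$ possibly empty. Let $A$ be their sum. Then $\varphi^{-1}(Y\setminus A)\subset U$.

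\begin{prop}\label{base}
If $m\geq2$, then $m=2$ and $A_0=\emptyset$. Moreover a dense open subset of $Y$ is a $\PP^1$-bundle whose fibres meet both $A_1$ and $A_2$.
\end{prop}

\begin{proof}
Run a Mori program for $-A$ on $Y$. As long as the transforms of the $A_\alpha$ are disjoint, each is non-negative on the next ray, and is positive if it meets the locus of that ray. They remain disjoint if only one is positive. On the final ray, one of them meets every fibre. So we reach $Y\dashrightarrow Y'$, with disjoint transforms $A'_\alpha$, and an elementary contraction $\psi:Y'\to V$ for which two of them are ample. We may assume that $A_1'$ is one of the two.

The fibres of $\psi$ have dimension at most one, and every contracted curve meets $Y^\circ=Y'\setminus A'$. Let $Y^1\subset Y$ be the largest open set on which $Y\dashrightarrow Y'$ is an isomorphism. Then $Y^\circ\subset Y^1$, and the total transform of each $A_\alpha$ lies in $A'_\alpha$.

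\emph{Step 1: $\psi$ is of fibre type.} Suppose that it is birational. Pull back an ample divisor from $Y'$ to $Y$ and add all the contracted divisors. The result has stable base locus $Y\setminus Y^1$, since $Y'$ is $\QQ$-factorial. Let $L$ be its pull-back to $X$, so that $\mathbf B(L)\cap U=\varphi^{-1}(Y\setminus Y^1)\cap U$.

A Mori program for $L$ with scaling of $H$ is $K$-negative. It gives $X\dashrightarrow X'$, with isomorphism locus $X\setminus\mathbf B(L)$, and a contraction $\varphi':X'\to Y'$. Over $Y^\circ$, the map $\varphi'$ coincides with $\varphi$.

Choose an extremal ray of $X'$ over $V$ which is not contracted by $\varphi'$. The fibres of its contraction map finitely to fibres of $\psi$, so this contraction is birational with fibres of dimension at most one. Let $\sigma$ be a curve in the ray, and put $C=\varphi'(\sigma)$. Since $C$ meets $Y^\circ$, Lemma \ref{excess}(1) gives $\sigma\subset X\setminus\mathbf B(L)$.

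Take a point of the normalization of $C$ lying over $A'_1$, and let $y$ be its image in $Y$. If $y\notin A$, then $\sigma$ has a point in $U$ over $y$. This gives $y\in Y^1$ and hence $y\in A_1$, which is absurd. So $y\in A$, and therefore $y\in A_1$.

By Proposition \ref{conic}, $\varphi$ is then a $\PP^1$-bundle over a dense open subset of $C$. The closure in $X'$ of this bundle is a two-dimensional component of a fibre of $\psi\circ\varphi'$. The associated surface $S$ of Lemma \ref{excess}(2) is fibred over the normalization of $C$, and one fibre maps onto the reducible curve $p(f+g)$. Thus $\rho_S\geq3$, contradicting that lemma.

\emph{Step 2: conclusion.} Now all the non-empty $A'_\alpha$ are $\psi$-ample and finite over $V$. Suppose that there are three of them. For a suitable $a>0$, the class $A_1'-aA_2'$ comes from $V$. It is trivial on the third divisor, so $A_1'\sim_\QQ aA_2'$. We obtain a morphism $Y'\to\PP^1$ under which $A'$ has finite image. Two general fibres lie in $Y^\circ$. Their preimages in $X$ are disjoint divisors meeting $D$, contrary to \eqref{meet}.

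Finally, $Y'\setminus Y^1$ has codimension at least two, so it misses the general fibre of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\rho_X\geq4$, then $\dim Y=n-1$ by Lemma \ref{reldim2}. By Proposition \ref{base} there are at most two foreign colours, so $\rho_X\leq4$ by Lemma \ref{span}. For sharpness take type (I) with $V=\PP^{n-2}$, which is checked in \S\ref{s:four}. The resulting variety is toric and contains the divisor $\PP(1^{n-1},n-1)$.
\end{proof}

\begin{exem}\label{ex:seven}
The quotient of $(\PP^1)^3$ by the diagonal involution is toric, with eight points of type $\frac12(1,1,1)$ at the vertices of a cube. Blow up four pairwise non-adjacent ones. The edges acquire anticanonical degree $\frac12$, and the lines in the exceptional planes have degree one. We get a $\QQ$-factorial terminal Fano threefold of Gorenstein index two which contains $\PP^2$ and has Picard number seven.
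\end{exem}

\section{The case $\rho_X=3$ without small contractions}\label{s:three}

\begin{proof}[Proof of Theorem \ref{B}]
Under $(\dag)$ no small ray is positive on $D$, by \cite[\S3]{Mon19} and \cite[Theorem 2.2]{DN14}.

By Lemma \ref{span} we have $k\geq1$. So $R_0$ contracts a divisor $E$, and $\dim\N_1(D_1,X_1)=1$. If $R_1$ lay in $\N_1(D_1,X_1)$, its contraction would send the relatively ample divisor $D_1$ to a point. It would then be constant, and $\rho_X=2$. So this contraction is finite on $D_1$, and its fibres have dimension at most one.

Suppose that it is birational. By Lemma \ref{excess}(1) its exceptional locus lies in $X\setminus E$, and by \eqref{meet} it is small. The curves contracted by the composite map from $X$ then span $R_0$ and a small extremal ray positive on $D$. This is excluded.

Hence $k=1$, and $Z=Y$ has dimension $n-1$ and Picard number one. The colour $\chi_0$ is foreign. By Proposition \ref{conic}, $X\to X_1$ is the blow-up of a centre over a divisor $A$ as in (2), and this centre is supported in $D_1$. The map $\varphi$ is a $\PP^1$-bundle near the ample divisor $A$, hence outside a finite set. Lemma \ref{split}(2) gives $X_1\cong\PP_Z(M)$, with the centre in $G_+$. As $X$ is Gorenstein, $K_Z\pm M$ are Cartier. The two divisors in (3) are the restrictions of $-K_X$ to the transforms of $G_-$ and $G_+$, so they are ample.

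Conversely, such a blow-up is Gorenstein and canonical by \S2. It is $\QQ$-factorial of Picard number three, because $A$ has irreducible support. Let $f\subset E$ and $g\subset W$ be the rulings of the exceptional divisor $E$ and of the other divisor $W$ over $A$. The group $\mathbb C^*$ acts on $X$ over $Z$, so $\NE(X)$ is generated by invariant curves. These are components of fibres, or lie in $G_-$, $G_+$ or $E\cap W$.

Let $e\subset A$ be a curve, with copies $e_\pm\subset G_\pm$. Its copy in $E\cap W$ is numerically equivalent both to $e_-+(M\cdot e)g$ and to $e_++((A-M)\cdot e)f$. One of these cycles is effective. So $\NE(X)$ is generated by the four classes $f,g,e_-,e_+$. Each has positive anticanonical degree, and the curves in each of these rays cover a divisor. Thus $X$ is Fano with no small ray, and we may take $D=G_-$.
\end{proof}

\begin{exem}\label{ex:toric}
Take $Z=\PP(1,1,1,2)$ and $M=\OO(1)$, and let $A$ be the coordinate divisor of degree two. Both divisors in Theorem \ref{B}(3) are $\OO(4)$. So $X$ is a toric Gorenstein terminal Fano fourfold with $\rho_X=3$. It has two singular points, of type $\frac12(1,1,1,1)$. Thus the toric statements in \cite[\S7]{Mon19} (arXiv version), that $Z$ is Gorenstein and that $X$ is smooth when $n\leq4$, need an additional hypothesis.
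\end{exem}

\section{The extremal case $\rho_X=4$}\label{s:four}

\begin{proof}[Proof of Theorem \ref{C}: the constructions satisfy $(*)$]
The divisor $-K_Y=S_1+S_2-K_V$ restricts to $-K_V-Q$ on $S_1$ and to $-K_V+Q$ on $S_2$. So it is nef and big. Call $S_1$ \emph{exceptional}, and also $S_2$ in case (ii). There are $\rho_V$ exceptional sections. The $K_Y$-trivial curves cover exactly these sections, and span one ray for each. Likewise $-K_Y-S_1=S_2-K_V$ is nef, and is trivial only on the $K_Y$-trivial curves of $S_2$. The same holds with $S_1$ and $S_2$ exchanged.

The variety $\wt X$ is $\QQ$-factorial, Gorenstein and canonical, with Picard number $\rho_V+4$. Let $G,G'\cong Y$ be the transforms of $G_-,G_+$, or of $Y\times\{0\},Y\times\{\infty\}$ in type (II). Let $E_\alpha$ be the strict transform of the $\PP^1$-bundle over $S_\alpha$. We have
\[
\begin{array}{c|c|c|c}
 & -K_{\wt X} & \text{on }G & \text{on }G'\\ \hline
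\text{(I)} & G+G'-K_Y & M & M-K_V\\
\text{(II)} & G+G'-K_Y & -K_Y-S_1 & -K_Y-S_2\\
\text{(III)} & G+G'+E_1+(-K_Y-S_1) & M & M
\end{array}
\]
In type (III), the restriction to $E_1\cong V\times\PP^1$ is $\OO_{\PP^1}(1)$. So $-K_{\wt X}$ is nef. It is ample over $Y$, and the table then shows that it is big.

Every $K_{\wt X}$-trivial curve lies over a $K_Y$-trivial curve $e\subset S_\alpha$. Over the normalization of $e$ there are two ruled surfaces. The one in $E_\alpha$ is a product, on which $-K_{\wt X}$ is $\OO_{\PP^1}(1)$. On the other, $-K_{\wt X}$ is trivial only on the negative section, which lies in $E_\alpha$.

So the anticanonical morphism contracts $\rho_V$ disjoint prime divisors $E_\alpha$, each along one ray. Its target $X$ is a $\QQ$-factorial Gorenstein canonical Fano variety with $\rho_X=4$. Let $D$ be the image of $G$ in types (I) and (III), and of a general $Y\times\{t\}$ in type (II). The map $Y\to D$ contracts $\rho_V=\rho_Y-1$ independent rays, so $\dim\N_1(D,X)=1$.
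\end{proof}

\begin{proof}[Proof of Theorem \ref{C}: the list is complete]
Let $\rho_X=4$. By \S\ref{s:bound} we have $\dim Y=n-1$, $m=2$ and $A_0=\emptyset$, and there are exactly three colours, which are linearly independent. Every curve of $D_k$ contracted by $\varphi$ meets $\Sigma$, by \eqref{onD}. So the fibres of $\varphi$ over $Y\setminus A$ are curves.

By Proposition \ref{conic}, $p$ is crepant and $\tau$ is the blow-up of centres over Cartier divisors, which we still call $A_1$ and $A_2$. Write $\pi^*A_\alpha=E_\alpha+W_\alpha$, where $E_\alpha$ is $\tau$-exceptional. Let $f_\alpha$ and $g_\alpha$ be the classes in $X$ of the rulings of $E_\alpha$ and $W_\alpha$, and let $F=f_\alpha+g_\alpha$ be the class of a fibre. Then $\ell,f_1,f_2,F$ is a basis of $\N_1(X)$. In particular $\wt D=p^*D$ is a prime divisor, finite over $Y$.

Let $C\subset Y$ be a general fibre of the $\PP^1$-bundle in Proposition \ref{base}. Then $-K_Y\cdot C=2$, and $\varphi$ is smooth over $C$.

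\emph{Step 1: the contraction to $Z$.} Let $L$ be the class of degree one on $\ell$ and zero on $f_1,f_2,F$. Then $p^*L\equiv\pi^*N$ for a class $N$ on $Y$, and $\pi^*N\equiv p^*H$ on $\wt D$. So $N$ is nef and big. It defines a birational contraction $\beta:Y\to Z$, and $L$ defines a contraction $\zeta:X\to Z$. The latter is finite on $D$, so $\rho_Z=1$.

A curve contracted by $\beta$ lifts to a curve of $\wt D$ contracted by $p$, so it lies in $A$. Hence $\beta(A_1)$ and $\beta(A_2)$ are disjoint.

A divisor of $X$ which meets $D$ has image of dimension at least $n-2$ in $Z$. As $D\cdot f_\alpha>0$, it follows that a component of $A_\alpha$ is $\beta$-exceptional exactly when the corresponding component of $E_\alpha$ is $p$-exceptional. If $\delta$ components of $A$ are not exceptional, then $\rho_Y=3-\delta$. So at most $\rho_Y-\rho_Z=2-\delta$ components are exceptional. Therefore $A_1$ and $A_2$ have irreducible support, $\Cl(Z)$ has rank one, and $Z$ is $\QQ$-factorial.

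If $A_2$ is not exceptional, then $p(E_2)$ is ample on $D$, so $\beta(A_1)$ is a point. We may therefore assume that $A_1$ is exceptional. For exceptional $A_\alpha$, the divisor $p(W_\alpha)$ is disjoint from $D$.

\emph{Step 2: splitting.} In $\wt X$, contract $W_\alpha$ if $A_\alpha$ is exceptional, and $E_\alpha$ if it is not. This presents $\wt X$ as the blow-up of a variety $P\to Y$ along centres $\Lambda_\alpha$ over $A_\alpha$. Let $D_P\subset P$ be the image of $\wt D$. Its pull-back to $\wt X$ comes from $X$, so $D_P|_{D_P}$ is numerically a multiple of $N$.

Thus $D_P+bN$ is nef for $b\gg0$. It defines a contraction $P\to P'$ over $Z$, which is an isomorphism wherever $\beta$ is. The induced morphism $X\to P'$ contracts two divisors, so $P'$ is $\QQ$-factorial with Picard number two. The image $D'$ of $D$ is finite over $Z$, and $\dim\N_1(D',P')=1$. We claim that $P'\cong\PP_Z(M)$. There are three cases.

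(a) If $A_2$ is not exceptional, Lemma \ref{split}(2) applies, with $\Lambda_2\subset G_+$.

(b) If $A_2$ is exceptional and $c\neq0$, Lemma \ref{split}(1) applies, with $M$ ample.

(c) Let $A_2$ be exceptional and $c=0$. On the ruled surface of $P$ over $C$, the divisor $D_P$ is nef, horizontal and of square zero. So this surface is $C\times\PP^1$. As $t_k=2/(D\cdot F)$, the class $H-t_kD$ restricts to $2F-W_1-W_2$ on $\pi^{-1}(C)$. Its push-forward to $\varphi^{-1}(C)$ is $(2-A\cdot C)F$, and is nef. Hence $A_1\cdot C=A_2\cdot C=1$.

The horizontal rulings through $\Lambda_1$ then sweep out a prime divisor $\Omega\subset P'$ birational to $Z$. A multiple of $D'$ defines an elementary contraction of $P'$ onto a curve. It contracts these rulings, and also the image of $\Lambda_1$, which misses $D'$. So $\Omega$ is the support of a fibre. Lemma \ref{split}(1) applies to $\Omega$, with $M\equiv0$ and $G_-=\Omega$. This proves the claim.

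The preimages of $G_\pm$ in $P$ are disjoint and meet every fibre, so they are sections. Thus $P\cong\PP_Y(M)$, where we write $M$ for $\beta^*M$. This divisor is Cartier near $A$.

Let $e\subset\wt D$ be a curve over a $\beta$-contracted curve. It misses the exceptional locus of $\wt X\to P$, and it is contracted in $X$ and in $P'$. So $K_P\cdot e=G_\pm\cdot e=0$, and hence $K_Y\cdot e=0$. Thus $Z$ is the anticanonical model of $Y$.

Let $\sigma$ be a section of $P$ over a curve which meets $Y\setminus A$. Its transform $\wt\sigma$ is not contracted in $X$, so
\begin{equation}\label{length}
1\leq H\cdot p_*\wt\sigma=-K_P\cdot\sigma-\operatorname{length}\bigl(\sigma\cap(\Lambda_1\cup\Lambda_2)\bigr).
\end{equation}
Apply this to the curves $\sigma_\pm\subset G_\pm$ over $C$. In case (a), the integers $2-M\cdot C$ and $2+M\cdot C-A_2\cdot C$ are positive, with sum at most three. Contracting $W_2$ instead of $E_2$ exchanges them and replaces $M$ by $A_2-M$. So we may assume that $M\cdot C=1$ and $A_2\cdot C\leq2$. In case (b) we also get $M\cdot C=1$. In case (c), $\sigma_-$ meets $\Lambda_1$. In all cases $H\cdot p_*\wt\sigma_-=1$.

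\emph{Step 3: $Y$ is a $\PP^1$-bundle.} Any limit in $X$ of the curves $p(\wt\sigma_-)$ is integral and lies in the transform of $G_-$. Its image in $Z$ meets both $\beta(A_1)$ and $\beta(A_2)$, so it is not contained in $\beta(A)$. The limit curve therefore maps birationally onto its image. Hence all limits of the cycles $\beta(C)$ are integral rational curves.

Let $V$ be the normalized closure of this family in the Chow variety of $Z$. The normalized universal family $\mathcal U\to V$ is a $\PP^1$-bundle \cite[II.2.8]{Kol96}, with a birational morphism $u:\mathcal U\to Z$. The sets $J_\alpha=u^{-1}(\beta(A_\alpha))$ are disjoint and meet every fibre, so they are finite over $V$.

Let $\gamma$ be a curve contracted by $u$. It is the negative section of the ruled surface over its normalized image in $V$. On this surface $J_1$ and $J_2$ cut out disjoint curves. So $\gamma$ meets some $J_\alpha$, and hence lies in it. It is the only curve of $J_\alpha$ on the surface, as any other would meet the curve cut out by the other set.

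Thus the exceptional locus of $u$ lies in $J_1\cup J_2$. A divisor in $J_\alpha$ dominates $V$, so it is the transform of $A_\alpha$. Hence $\mathcal U\dashrightarrow Y$ is an isomorphism in codimension one. Since $Z$ is $\QQ$-factorial, some negative combination of the exceptional divisors is $u$-ample. On $Y$ every such combination is $\beta$-ample, as the sets $\beta(A_\alpha)$ are disjoint. Therefore $\mathcal U\cong Y$.

An exceptional $A_\alpha$ is covered by curves $\gamma$ as above, so its support is a section $S_\alpha$. Now $\Cl(Y)=\Cl(V)\oplus\mathbb ZS_1$. The divisors $K_Y$ and $M$ are Cartier near $S_1$, so they are Cartier. In particular $V$ is $\QQ$-factorial, Gorenstein and of Fano type.

\emph{Step 4: the centres.} In case (c) we have $P\cong Y\times\PP^1$ and $A_\alpha=S_\alpha$. The centres miss $D_P$, which is a fibre over $\PP^1$. So they are constant sections. The two constants differ, by \eqref{length}. This is type (II).

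In cases (a) and (b) we have $-K_Y\sim2M$, since both sides come from $Z$ and have degree two on $C$. We apply \eqref{length} over each fibre of $Y\to V$. It shows that the centres miss $G_-$, so they form the graph of some $s\in H^0(A,M)$. It also shows that no section of $M$ on a fibre agrees with $s$ on a subscheme of length three.

Suppose that $A_\alpha\geq2S_\alpha$ for an exceptional $A_\alpha$. The divisor $M-2S_\alpha$ has degree $-1$ on the fibres, so $s|_{2S_\alpha}$ extends to some $z\in H^0(Y,M)$. On the other divisor $A_{\alpha'}$, the class $M$ is not numerically trivial, because the ruled surfaces of Step 3 contain only one contracted curve. So $z-s$ vanishes at a point of $A_{\alpha'}$. On the fibre through this point we get a subscheme of length three, a contradiction. Hence $A_\alpha=S_\alpha$.

If $A_2\cdot C=1$, then $A_2$ is a section $S_2$ and $M-A$ has degree $-1$ on the fibres. So $s$ extends to $Y$, and a translation makes it zero. This is type (I).

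Otherwise we are in case (a), with $A_2\sim2M$ and $s|_{A_2}=0$. The length condition shows that $s|_{S_1}$ vanishes nowhere. This is type (III). Here we take for $S_2$ the fibrewise barycentre of $A_2$ in the affine bundle $Y\setminus S_1$.

In all cases $Y\cong\PP_V(Q)$, and the divisors $-K_V\mp Q$, which are the restrictions of $-K_Y$ to $S_1$ and $S_2$, are nef. If $A_2$ is not exceptional, then $\rho_V=1$ and $\beta(S_1)$ is a point, which is case (i). Otherwise $\rho_V=2$ and neither divisor is big. No curve is trivial for both, since a ruled surface has at most one negative section. So their sum $-2K_V$ is ample, and we are in case (ii).
\end{proof}

\end{document}
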